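\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Order Barriers and Exact Discrete Lagrangians\\ for Constrained Lagrangian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The discrete Lagrange--d'Alembert principle builds integrators for nonholonomic systems from a discrete Lagrangian and a discrete constraint. We determine how accurate these integrators can be. Order four is attainable for every regular system, including those with nonlinear constraints under Chetaev's rule. For linear constraints, the curvature of the distribution decides what happens beyond order four. If the curvature is zero, or is nonzero on every two-plane, then all orders are attainable at nonzero velocities, and kinetic energy Lagrangians locally have exact discrete Lagrangians. If, throughout an open set, the curvature is nonzero but vanishes on some two-plane, then there is a kinetic energy Lagrangian for which order five is impossible. These alternatives cover an open dense subset of every configuration space. The proofs rest on an error analysis for the discrete constrained Lagrangian systems of Cuell and Patrick.
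\end{abstract}

\section{Introduction}

Let $L\colon T\Q\to\RR$ be a Lagrangian constrained by a distribution $\D$. A \emph{discrete Lagrange--d'Alembert (DLA) integrator}~\cite{CM} is specified by
\begin{enumerate}
\item a time step $h>0$;
\item a \emph{discrete Lagrangian} $L_h(q_0,q_1)$, which approximates the action over one step;
\item a \emph{discrete constraint} $\D_h\subseteq\Q\times\Q$, which approximates $\D$.
\end{enumerate}
It advances configurations by solving
\begin{equation}\label{eq:DLA}
(q_k,q_{k+1})\in\D_h,\qquad
\frac{\partial L_h}{\partial q_1}(q_{k-1},q_k)+\frac{\partial L_h}{\partial q_0}(q_k,q_{k+1})\in\ann\D_{q_k}.
\end{equation}
Without constraints, there is an exact discrete Lagrangian, and approximating it gives integrators of every order~\cite{MW,PC}. The same holds for forced systems~\cite{FGG}.

Cuell and Patrick~\cite{CP} extend~\eqref{eq:DLA} to nonlinear constraints, using curve segments as discrete tangent vectors and a one form in place of $dL_h$. Their equations of motion are locally solvable if the discrete system is assumed regular at the given time step (Theorems~5 and~17 of the arXiv version; see also~\cite{CP2}). They leave the error analysis open, and they state without proof that higher accuracy requires one forms that are not closed. McLachlan and Perlmutter~\cite{MP} study the exact discrete flow. Anahory Simoes, Marrero and Mart\'{\i}n de Diego~\cite{AMM} construct the exact discrete constraint and reproduce the flow exactly, but by a modified principle that includes discrete forces. The methods of arbitrary order in~\cite{MS} also depart from~\eqref{eq:DLA}. Low order error estimates for particular DLA integrators are in~\cite{JS,GJ}. To our knowledge, neither a general fourth order construction nor an order barrier for~\eqref{eq:DLA} has appeared.

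In this article we find the attainable order. First, in the full generality of~\cite{CP}, the discrete regularity needed to advance a step follows from continuous regularity, and the order of convergence equals the order of consistency (Theorem~\ref{thm:error}). Second, under Chetaev's rule a closed one form always suffices for order four (Theorem~\ref{thm:four}). Third, four is optimal. For instance, no DLA integrator for
\[
L=\tfrac12e^{2x^5z}(\dot x^2+\dot y^2+\dot w^2+\dot z^2),\qquad \dot z=(y-xw)\dot x,
\]
has order five. For nonintegrable distributions with $2\operatorname{rank}\D\ge\dim\Q+2$, the same is true of a generic kinetic energy (Theorem~\ref{thm:barrier}). On the other hand, rank two distributions with nowhere vanishing curvature allow every order (Theorem~\ref{thm:all}). Theorem~\ref{thm:class} gives the curvature condition that separates these behaviors. Thus, for linear constraints, the assertion of~\cite{CP} about closed one forms fails through order four, and beyond that its validity depends on the curvature.

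Raising the order by adding corrections to the Lagrangian is in the spirit of modified equations and modified Lagrangians~\cite{CHV,V}. Perturbing a metric to rule out first integrals has a precedent in~\cite{KM}, although our argument is different.

Some conventions: everything is $C^\infty$. A \emph{smooth family} of objects on a set $U$ is defined and smooth near $\{0\}\times U$ in $[0,\infty)\times U$, and for such families $O(h^p)$ means $h^p$ times a smooth family. We write $n=\dim\Q$, and $\tau\colon T\Q\to\Q$ for the projection. Dots are time derivatives in a chart, subscripts $q,v$ are partial derivatives, and covectors are rows.

\section{Discretizations of constrained Lagrangian systems}

\subsection{Continuous and discrete systems}

Let $\D\subseteq T\Q$ be an embedded submanifold of dimension $n+r$ on which $\tau$ is a submersion. Let $\E$ assign smoothly to each $v\in\D$ an $r$-dimensional subspace of $T_{\tau v}\Q$, and let $\dot\D_v$ be the tangent space at $v$ of the fiber of $\D$. We always assume that $(L,\D,\E)$ is \emph{regular}: $L_{vv}$ pairs $\dot\D_v$ nondegenerately with $\E_v$. Then there is a unique second order vector field $X$ on $\D$ such that $\delta L$ annihilates $\E$, where, for any function $\ell$ defined near $\D$,
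\[
\delta\ell=\ell_q-X(\ell_v).
\]
This is a \emph{covector field}, meaning that it assigns to $v\in\D$ an element of $T^*_{\tau v}\Q$. The flow of $X$ is $\varphi_t$, and its base curves are the \emph{trajectories}. \emph{Chetaev's rule} is $\E=\dot\D$. The constraints are \emph{linear} if $\D$ is a distribution and $\E=\D$. Any open $U\subseteq\D$ is again a constraint, and we then speak of discretizations \emph{over $U$}.

\begin{definition}
A \emph{discretization} of $(L,\D,\E)$ consists of smooth families, defined near $\D$ in $T\Q$, of
\begin{enumerate}
\item maps $\partial_h^\pm$ into $\Q$, with $\partial_0^\pm=\tau$ and $\partial_h^+v-\partial_h^-v=hv+O(h^2)$;
\item one forms $\sigma_h=h\,dL+O(h^2)$;
\item submanifolds $\D_h\subseteq T\Q$, with $\D_0=\D$;
\item subspaces $\E_h(v)\subseteq T_{\partial_h^+v}\Q$ for $v\in\D_h$, with $\E_0=\E$.
\end{enumerate}
It is \emph{closed} if $\sigma_h=dL_h$ with $L_h=hL+O(h^2)$. It is a \emph{DLA discretization} if it is closed, the constraints are linear, and $\E_h(v)=\D_{\partial_h^+v}$.
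\end{definition}

Suppose $\partial_h^+v=\partial_h^-\tilde v=q$ and $\xi\in T_q\Q$. Let $\xi^+$ be the variation of $v$ that moves $\partial_h^+v$ by $\xi$ and fixes $\partial_h^-v$. Let $\xi^-$ be the variation of $\tilde v$ that moves $\partial_h^-\tilde v$ by $\xi$ and fixes $\partial_h^+\tilde v$. Put $\delta\sigma_h(v,\tilde v)\xi=\sigma_h(v)\xi^++\sigma_h(\tilde v)\xi^-$. As in~\cite{CP}, an \emph{evolution} is a sequence whose consecutive terms satisfy
\begin{equation}\label{eq:discrete}
v,\tilde v\in\D_h,\qquad \partial_h^+v=\partial_h^-\tilde v,\qquad \delta\sigma_h(v,\tilde v)\in\ann\E_h(v).
\end{equation}
For a DLA discretization these are Equations~\eqref{eq:DLA}.

In a chart, $v\mapsto(q,u)=\bigl(\partial_h^-v,(\partial_h^+v-\partial_h^-v)/h\bigr)$ is a smooth family that is the identity at $h=0$. So $(q,u)$ are coordinates on relatively compact sets when $h$ is small. Write $\sigma_h=h(a_h\,dq+b_h\,du)$, so that $(a_0,b_0)=(L_q,L_v)$. Let $\D_h$ be the zero set of a submersion $g_h$. Let the columns of $e_h$ span $\E_h$, and extend $e_h$ smoothly off $\D_h$. For consecutive states $(q,u)$ and $(q+hu,\tilde u)$,
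\begin{equation}\label{eq:coords}
\delta\sigma_h=b_h(q,u)-b_h(q+hu,\tilde u)+h\,a_h(q+hu,\tilde u).
\end{equation}

\begin{definition}
The \emph{sample} $z_h(t)$ of a trajectory $q(t)$ is the state with endpoints $q(t)$ and $q(t+h)$. A discretization has \emph{order $p$} along the trajectory if
\[
g_h\bigl(z_h(t)\bigr)=O(h^p),\qquad
\delta\sigma_h\bigl(z_h(t),z_h(t+h)\bigr)\,e_h\bigl(z_h(t)\bigr)=O(h^{p+1}).
\]
It has order $p$ if this holds along every trajectory, and \emph{infinite order} if it has every order. It is \emph{exact} if both expressions vanish for small $h$.
\end{definition}

On samples $\delta\sigma_h=O(h)$, so the definition does not depend on how $e_h$ is extended.

\subsection{Existence and convergence}

\begin{theorem}\label{thm:error}
Let a discretization and a trajectory $q(t)$, $0\le t\le T$, be given.
\begin{enumerate}
\item For small $h$, each $v\in\D_h$ near a given point of $\D$ has a unique nearby successor $\tilde v$ satisfying~\eqref{eq:discrete}. The equations for $\tilde v$ have invertible linearization, and $\tilde v$ is smooth in $(h,v)$ up to $h=0$.
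\item Suppose the order along $q(t)$ is $p$. Then there are $v_0\in\D_h$ within $O(h^p)$ of $z_h(0)$. Any such $v_0$ starts an evolution $v_k$ that stays within $O(h^p)$ of $z_h(kh)$ for $kh\le T$.
\item Conversely, let $p\ge1$. Suppose that, for a sequence $h\to0$, there are evolutions in a fixed compact set whose configurations satisfy $\max_k|q_k-q(kh)|=o(h^p)$ on $[0,T]$. Then the order along $q(t)$ is $p+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By subdividing $[0,T]$ we may work in one chart. For $(q,u)\in\D_h$, Equations~\eqref{eq:discrete} say that
\[
\Psi(h,q,u,\tilde u)=\bigl(g_h(q+hu,\tilde u)-g_h(q,u),\ \delta\sigma_h\,e_h(q,u)\bigr)
\]
vanishes. We have $\Psi(0,q,u,u)=0$. At such a point with $(q,u)\in\D$, the kernel of $\partial\Psi/\partial\tilde u$ consists of the $w\in\dot\D$ with $L_{vv}(w,\E)=0$, so it is zero. The implicit function theorem gives a unique solution $\tilde u=u+hW(h,q,u)$ with $W$ smooth. This proves (1).

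The map $G_h(q,u)=(q+hu,u+hW)$ preserves $g_h$. By~\eqref{eq:coords}, the equation $\Psi(h,q,u,u+hw)/h=0$ reduces at $h=0$ to the continuous equations for the acceleration $w$. Hence $W(0,\cdot)$ is the acceleration of $X$ on $\D$. Define smooth families
\[
\kappa_h(t)=g_h\bigl(z_h(t)\bigr),\qquad d_h(t)=\frac{z_h(t+h)-G_hz_h(t)}h .
\]
Both are $O(h)$, and $d_h$ has zero configuration part. Since $\partial\Psi/\partial\tilde u$ is invertible, order $p$ is equivalent to $\kappa_h=O(h^p)$ and $d_h=O(h^p)$. The Lipschitz constant of $G_h$ is $1+O(h)$, so the discrete Gronwall inequality gives (2).

For (3), assume inductively that the order is $m\le p$, and write $d_h=h^md+O(h^{m+1})$. The configuration errors are $o(h)$, so $y_k=v_k-z_h(kh)$ tends to zero uniformly, and $v_{k+1}=G_hv_k$ by uniqueness. Let $M(t)$ be the Jacobian of $(u,W(0,q,u))$ along the trajectory. Then
\[
y_{k+1}=y_k+h\bigl(M(kh)+o(1)\bigr)y_k-h^{m+1}\bigl(d(kh)+o(1)\bigr).
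\]
Along a subsequence, $y_k/(|y_0|+h^m)$ therefore converges uniformly to a solution of $\dot y=My-\theta d$, where $\theta\ge0$ and $|y(0)|+\theta=1$. The configuration part of $y$ is zero by hypothesis. Its derivative is the velocity part of $y$, so $y=0$. Thus $\theta=1$, $d=0$, and $y_k=o(h^m)$. Since $g_h(v_k)=0$, also $\kappa_h(kh)=o(h^m)$. The coefficients of $h^m$ in $d_h$ and $\kappa_h$ both vanish, so the order is $m+1$.
\end{proof}

\begin{corollary}\label{cor:contact}
Order $p$ is preserved if $\partial_h^\pm$ and $\sigma_h$ are changed by $O(h^{p+1})$, and $\D_h$ and $\E_h$ by $O(h^p)$.
\end{corollary}

\begin{proof}
The families $a_h,b_h,g_h,e_h$ change by $O(h^p)$. Consecutive samples differ by $O(h)$, so~\eqref{eq:coords} changes by $O(h^{p+1})$.
\end{proof}

\section{Discretizations by trajectory segments}

\subsection{Jacobi fields}

Extend $X$ to a second order vector field $Z$ near $\D$ in $T\Q$, with flow $F_t$ and local equation $\ddot q=A(q,\dot q)$. Along a trajectory, the linearization of this equation is
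\[
Jy=\ddot y-A_v\dot y-A_qy=y''+Py,\qquad\text{where}\quad y'=\dot y-\tfrac12A_vy .
\]
Here the prime is the dynamical covariant derivative and $P$ is the Jacobi endomorphism, both of which are intrinsic~\cite{MCS}. In a parallel frame the prime is the ordinary derivative. Solutions of $Jy=0$ are \emph{Jacobi fields}. The adjoint $J^*\eps=\eps''+\eps P$ acts on covector fields by differentiation along trajectories.

Let $\D$ be locally the zero set of a submersion $g$, and let $Cy=g_qy+g_v\dot y$ be the linearized constraint. Since $Z$ is tangent to $\D$, we have $Zg=Sg$ for a matrix function $S$. Every curve satisfies $\frac d{dt}g(q,\dot q)=Sg+g_v(\ddot q-A)$. Linearizing at a trajectory gives
\begin{equation}\label{eq:factor}
\frac d{dt}Cy=S\,Cy+g_v\,Jy .
\end{equation}

\begin{lemma}\label{lem:wronskian}
Along a trajectory, let $\dot M=-MS$ with $M(0)=1$, and put $\mu=Mg_v$. Then $\mu''+\mu P=0$ and $MCy=\mu y'-\mu'y$.
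\end{lemma}

\begin{proof}
Write $MCy=\mu y'+Ny$. By~\eqref{eq:factor}, $(\mu y'+Ny)'=\mu(y''+Py)$ for all $y$. Hence $N=-\mu'$ and $N'=\mu P$.
\end{proof}

\begin{lemma}\label{lem:key}
Assume Chetaev's rule. If a covector field $\eps$ annihilates $\E$, then $J^*\eps=\delta\ell^\eps$ for some function $\ell^\eps$ that vanishes on $\D$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume $\eps=\lambda g_v$. For compactly supported $y$ along a trajectory, \eqref{eq:factor} gives
\[
\int(J^*\eps)y\,dt=\int\lambda g_vJy\,dt=\int c\,Cy\,dt,\qquad c=-X\lambda-\lambda S .
\]
Extend $c$ off $\D$. The last integral is the first variation of $\int cg\,dt$, so $\ell^\eps=cg$ has the required property.
\end{proof}

\subsection{The defect}

Given a smooth family $\ell_h=L+O(h)$, define its \emph{segment discretization} by
\[
\partial_h^-=\tau,\quad\partial_h^+=\tau F_h,\quad
L_h=\int_0^h\ell_h\circ F_t\,dt,\quad \D_h=\D,\quad\E_h(v)=\E_{\varphi_hv}.
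\]
This is closed, and it is a DLA discretization if the constraints are linear. Its discrete constraint is the exact one of~\cite{AMM}, and its samples are $z_h(t)=\dot q(t)$.

Consider the trajectory with $\dot q(0)=v$, and let $\xi\in T_{\tau v}\Q$. The \emph{hat field} $H$ is the continuous field with $H(0)=\xi$ and $H(\pm h)=0$ that is a Jacobi field on each of $[-h,0]$ and $[0,h]$. For a covector field $\eps$, define
\[
(R_h\eps)(v)\,\xi=\frac1h\int_{-h}^h\eps\bigl(\dot q(t)\bigr)H(t)\,dt .
\]

\begin{lemma}\label{lem:defect}
A segment discretization satisfies $\delta\sigma_h(\varphi_{-h}v,v)=h\,(R_h\delta\ell_h)(v)$. Moreover, $R_h\eps$ is smooth and even in $h$, and
\begin{align}
R_h\eps&=\eps+\frac{h^2}{12}J^*\eps+h^4R^{(4)}\eps+O(h^6),\label{eq:R}\\
R^{(4)}\eps&=\frac1{360}\eps''''+\frac1{90}\eps''P+c_1\eps'P'+c_2\eps P''+c_3\eps P^2,\label{eq:R4}
\end{align}
where the $c_i$ are universal constants.
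\end{lemma}

\begin{proof}
The variations $\xi^\pm$ move the two curve segments by the two halves of $H$. Apply the first variation formula to each segment. The boundary terms at $t=0$ cancel, and this gives the first statement.

In a parallel frame, $H(\pm hs)=K(\pm h,s)\xi$ for $0\le s\le1$, where
\[
\partial_s^2K+h^2P(hs)K=0,\qquad K(h,0)=1,\qquad K(h,1)=0 .
\]
The solution is smooth in $h$, and
\[
R_h\eps=\int_0^1\bigl(\eps(hs)K(h,s)+\eps(-hs)K(-h,s)\bigr)\,ds .
\]
Solving in powers of $h$ gives
\[
K=1-s+h^2k_2P+h^3k_3P'+h^4(k_4P''+k_5P^2)+O(h^5),
\]
with $P$ and its derivatives evaluated at $0$. The $k_i$ are scalar polynomials in $s$, and $k_2=s/3-s^2/2+s^3/6$. The integrals over $[0,1]$ of $s^2(1-s)$, $s^4(1-s)$, $k_2$ and $s^2k_2$ are $\frac1{12}$, $\frac1{30}$, $\frac1{24}$ and $\frac1{90}$. These give~\eqref{eq:R} and~\eqref{eq:R4}.
\end{proof}

So the segment discretization has order $p$ exactly when $(R_h\delta\ell_h)|_\E=O(h^p)$.

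\begin{theorem}\label{thm:four}
Every regular system obeying Chetaev's rule has a closed discretization of order four. If the constraints are linear, it can be taken to be a DLA discretization.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} to $\eps=\delta L$, and put $\ell_h=L-\frac{h^2}{12}\ell^{\eps}$. By~\eqref{eq:R}, $R_h\delta\ell_h=\delta L+O(h^4)$, and $\delta L$ annihilates $\E$.
\end{proof}

By Corollary~\ref{cor:contact}, the flow and the integral in this construction can be replaced by any fourth order one-step method and quadrature.

\begin{remark}\label{rem:forces}
If closedness is dropped, every regular system has an exact discretization; for linear constraints compare~\cite{AMM}. Take $\ell_h=L$, and subtract from $dL_h$ the one form $f_h\circ T\partial_h^+$, where $f_h(v)=h(R_h\delta L-\delta L)(\varphi_hv)=O(h^3)$ is extended smoothly off $\D$. Then $\delta\sigma_h=h\,\delta L$ on samples.
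\end{remark}

\section{Linear constraints without flat planes}

From now on the constraints are linear. The \emph{curvature} $\Omega\colon\Lambda^2\D\to T\Q/\D$ is defined on sections of $\D$ by $\Omega(\xi,\zeta)=[\xi,\zeta]\bmod\D$.

\begin{definition}
A \emph{flat plane} at $q$ is a two-dimensional subspace of $\D_q$ on which $\Omega$ vanishes. The point $q$ has \emph{type~0} if $\Omega_q=0$, \emph{type~I} if $\Omega_q\ne0$ and there is no flat plane, and \emph{type~II} if $\Omega_q\ne0$ and there is a flat plane.
\end{definition}

Take $g$ linear in the velocities, and use it to identify $T\Q/\D$ with $\RR^{n-r}$. For a field $\xi(t)\in\D$ along a trajectory, Cartan's formula for the exterior derivative gives $C\xi=\Omega(\dot q,\xi)$. If the identification is made with the $\mu$ of Lemma~\ref{lem:wronskian} instead, then $\mu\xi'=-\mu'\xi$ gives
\begin{equation}\label{eq:mu}
\Omega(\dot q,\xi)=-2\mu'\xi .
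\end{equation}
Let $\Delta$ be the Liouville vector field. For any function $\ell$, and any row function $c$,
\begin{equation}\label{eq:two}
\delta\ell\cdot v=-X(\Delta\ell-\ell),\qquad \delta(cg)|_\D=c\,\Omega(v,\cdot).
\end{equation}
The first identity is the energy balance, and the second follows from $C\xi=\Omega(\dot q,\xi)$. Intrinsically, $c$ takes values in $\ann\D$, and $cg$ can be taken to be $v\mapsto c(\Pi v)\cdot v$, where $\Pi\colon T\Q\to\D$ is a fixed projection.

Call $L$ \emph{Riemannian} if $L=\frac12|v|^2$ for a Riemannian metric. In that case affine reparametrizations of trajectories are trajectories, so $\dot q$ and $t\dot q$ are Jacobi fields. The hat field of $\xi=v$ is then $(1-|t|/h)\dot q$. Consequently,
\begin{equation}\label{eq:spray}
\text{if $L$ is Riemannian and $\eps\cdot v\equiv0$, then $(R_h\eps)\cdot v\equiv0$.}
\end{equation}

\subsection{Infinite order}

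\begin{theorem}\label{thm:all}
Let $L$ be any regular Lagrangian.
\begin{enumerate}
\item If $\D$ is involutive, there is an exact DLA discretization.
\item If every point has type~I, there is a DLA discretization of infinite order over the complement $\D\setminus0$ of the zero section.
\item If $\Omega$ is injective on $\Lambda^2\D$ at every point and $L(-v)=L(v)$, there is a DLA discretization of infinite order over all of $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is the familiar holonomic case~\cite{MW}. Take $\ell_h=L$. The field $X$ restricts to a second order vector field on each leaf, so hat fields of vectors in $\D$ are tangent to the leaves. Hence $(R_h\delta L)|_\D=0$.

For (2), suppose $\ell_h$ has been found with $(R_h\delta\ell_h)|_\D=h^pf+O(h^{p+1})$, where $p\ge1$. We will find $\ell$ with $\delta\ell|_\D=-f$. Then $\ell_h+h^p\ell$ has order $p+1$, and induction and Borel's lemma finish the proof.

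We first show that $f\cdot v$ is a derivative along $X$. Write $dL_h=p^+\,T\partial_h^+-p^-\,T\partial_h^-$. The covectors $p^\pm$ are smooth up to $h=0$, being $b_h$ and $b_h-ha_h$ in the coordinates of~\eqref{eq:coords}. Put $m(v)=p^+(\varphi_{-h}v)\cdot v$. On $\D$ we have $XL_h=m\circ\varphi_h-p^-\cdot v$, so
\[
\delta\sigma_h(\varphi_{-h}v,v)\cdot v=m-p^-\cdot v=X\Bigl(L_h-\int_0^hm\circ\varphi_t\,dt\Bigr).
\]
Comparing coefficients of $h^{p+1}$ gives $f\cdot v=XN$ for a smooth function $N$.

Choose a fiber metric on $\D$, and define on $\D\setminus0$
\[
\bar\ell(v)=|v|\int_1^{|v|}N\bigl(sv/|v|\bigr)\,\frac{ds}{s^2}.
\]
Then $\Delta\bar\ell-\bar\ell=N$. Extend $\bar\ell$ off $\D$ using $\Pi$. By~\eqref{eq:two}, $\tilde f=f+\delta\bar\ell|_\D$ annihilates $v$. There are no flat planes, so $\Omega(v,\cdot)$ is injective on $\D_q/\RR v$. Dually, $c\mapsto c\,\Omega(v,\cdot)$ maps onto the annihilator of $v$ in $\D_q^*$. Hence $\tilde f=-c\,\Omega(v,\cdot)$ for a smooth $c$, and $\ell=\bar\ell+cg$ satisfies $\delta\ell|_\D=-f$.

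For (3), choose $Z$ reversible, and assume inductively that $\ell_h$ is even in $v$. Then $f$ is even and $f\cdot v$ is odd. Since $X$ exchanges even and odd functions, we may replace $N$ by its even part. On each fiber $N-N(0)$ now vanishes to second order at $0$, so
\[
\bar\ell(v)=-N(0)+\int_0^1\bigl(N(sv)-N(0)\bigr)\frac{ds}{s^2}
\]
is a smooth even solution of $\Delta\bar\ell-\bar\ell=N$ on all of $\D$. Regard $\tilde f$ as a one form on each fiber $\D_q$. Since $\tilde f\cdot v=0$, the homotopy formula of the Poincar\'e lemma gives
\[
\tilde f(v)=\omega(v)(v,\cdot),\qquad\omega(v)=\int_0^1s\,d\tilde f(sv)\,ds\in\Lambda^2\D_q^* .
\]
Here $\omega$ is smooth and odd. By injectivity of $\Omega$, we have $\omega=-c\,\Omega$ for a smooth odd $c$. Then $\ell=\bar\ell+cg$ is even, and the induction continues.
\end{proof}

\begin{example}
If $r=2$, then $\Omega$ is injective wherever it is nonzero. So the nonholonomic particle, the Chaplygin sleigh and the vertical rolling disk, with arbitrary potentials, have DLA integrators of every order.
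\end{example}

\subsection{Exact discrete Lagrangians}

\begin{theorem}\label{thm:exact}
Suppose every point has type~I and $L$ is Riemannian. Then each nonzero $v_0\in\D$ has a neighborhood over which there is an exact DLA discretization.
\end{theorem}

\begin{proof}
By~\eqref{eq:two} and~\eqref{eq:spray}, the induction for Theorem~\ref{thm:all}(2) can be carried out with $N=\bar\ell=0$ at every step. This gives $\ell_h=L+\tilde c_hg$ for which $f_h=(R_h\delta\ell_h)|_\D$ annihilates $v$ and is $O(h^p)$ for all $p$.

We remove $f_h$ by adding $h\,c_hg$ to $L_h$. The added term contributes
\[
c_h(\varphi_{-h}v)\,CH(-h)+c_h(v)\,CH(0^+)
\]
to $\delta\sigma_h(\varphi_{-h}v,v)\xi/h$, where $H$ is the hat field of $\xi\in\D$. By Lemma~\ref{lem:wronskian}, $MCH=\mu H'-\mu'H$ is constant on each half of the hat. We have $H'(0^\pm)=\mp\xi/h+O(h)$ and $\mu\xi=0$. Hence, by~\eqref{eq:mu}, both $CH(-h)$ and $CH(0^+)$ equal $\frac12\Omega(v,\xi)+O(h)$. Both vanish exactly when $\xi=v$, because reparametrized trajectories satisfy the constraint.

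Trivialize, near $v_0$, the bundle of annihilators of $v$ in $\D_q^*$. The equation to be solved becomes
\[
f_h(v)+\Lambda_h^-(v)\,c_h(\varphi_{-h}v)+\Lambda_h^+(v)\,c_h(v)=0,
\]
where $\Lambda_h^\pm$ are smooth families of matrices and $\Lambda_0^+=\Lambda_0^-$ is onto. Let $\Xi_h$ be a smooth right inverse of $\Lambda_h^+$, and put $c_h=\Xi_hy_h$. We must solve
\[
y_h(v)=-f_h(v)-T_h(v)\,y_h(\varphi_{-h}v),\qquad T_h(v)=\Lambda_h^-(v)\,\Xi_h(\varphi_{-h}v)=1+O(h).
\]
Take a flow box around $v_0$ in which $X=\partial/\partial t$ and $t(v_0)=0$. Multiply $f_h$ by a cutoff that is $1$ near $t=0$ and $0$ for $t\le-t_0$, where $t_0>0$ is small. Suppressing the other coordinates, a solution near $v_0$ is
\[
y_h(t)=-\sum_{k\ge0}(-1)^k\,T_h(t)\,T_h(t-h)\cdots T_h\bigl(t-(k-1)h\bigr)\,f_h(t-kh).
\]
There are at most a constant times $1/h$ nonzero terms, so the matrix products are uniformly bounded. Each fixed derivative of these products, in $h$ or in $v$, is bounded by a power of $1/h$. Every derivative of $f_h$ tends to zero faster than any power of $h$, so the same is true of $y_h$. Thus $c_h$ is a smooth family with $c_0=0$, and the modified discretization is exact.
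\end{proof}

\section{Linear constraints with flat planes}

\subsection{The obstruction to order five}

By~\eqref{eq:R4}, the operator $\Theta=\frac1{144}J^*J^*-R^{(4)}$ has the form
\begin{equation}\label{eq:Theta}
\Theta\eps=\frac1{240}\eps''''+\frac1{360}\eps''P+\bar c_1\eps'P'+\bar c_2\eps P''+\bar c_3\eps P^2,
\end{equation}
with universal constants $\bar c_i$.

\begin{proposition}\label{prp:five}
A regular system with linear constraints has a DLA discretization of order five over $U$ if and only if there is a function $\ell$, defined near $U$, such that
\begin{equation}\label{eq:five}
\delta\ell|_\D=(\Theta\,\delta L)|_\D\qquad\text{on }U.
\end{equation}
In that case there is also one of order six.
\end{proposition}

\begin{proof}
If $\ell$ exists, then $\ell_h=L-\frac{h^2}{12}\ell^{\delta L}+h^4\ell$ has order six by~\eqref{eq:R}.

Conversely, let a DLA discretization have order five. The condition on $\delta\sigma_h$ involves only $L_h$ as a function of the two endpoints. We may therefore change to the boundary maps $\tau$ and $\tau F_h$, and still $L_h=hL+O(h^2)$. Solving successively for the coefficients, we find $\ell_h=L+h\ell_1+\dots+h^4\ell_4$ with $L_h=\int_0^h\ell_h\circ F_t\,dt+O(h^6)$. By Corollary~\ref{cor:contact}, $(R_h\delta\ell_h)|_\D=O(h^5)$.

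The coefficients of $h^2$ and $h^4$ show that
\[
\eps=\delta\ell_2+\tfrac1{12}J^*\delta L\qquad\text{and}\qquad \delta\ell_4+\tfrac1{12}J^*\delta\ell_2+R^{(4)}\delta L
\]
both annihilate $\D$. By Lemma~\ref{lem:key}, the second equals $\delta(\ell_4+\frac1{12}\ell^\eps)-\Theta\,\delta L$.
\end{proof}

For the rest of this section $L$ is Riemannian. Fix a chart and the projection $\Pi$, and extend $X$ by the rule $A(q,v)=A(q,\Pi v)$. Then $A$ is quadratic in $v$.

Let $\gamma$ be a trajectory with $\dot\gamma(0)=v_0\ne0$. A \emph{flat field} along $\gamma$ is a field $\xi(t)\in\D$ with $\Omega(\dot\gamma,\xi)=0$. For such a field $\mu\xi=\mu'\xi=0$ by~\eqref{eq:mu}. Differentiating these relations gives
\begin{equation}\label{eq:flat}
\xi'\in\D,\qquad\mu''\xi=-\mu'\xi'=\tfrac12\Omega(\dot\gamma,\xi').
\end{equation}
Since $C\xi=0$, the vectors $(\xi,\dot\xi)$ and $(0,\xi)$ are both tangent to the manifold $\D$ at $\dot\gamma(t)$. Define
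\[
Y(t)=(T\varphi_t)^{-1}(\xi,\dot\xi)-\frac d{dt}\Bigl((T\varphi_t)^{-1}(0,\xi)\Bigr)\in T_{v_0}\D .
\]
We say that $L$ \emph{passes the test} along $(\gamma,\xi)$ if, for some $\alpha\in T^*_{v_0}\D$, the functions $(\Theta\,\delta L)\,\xi(t)$ and $\alpha Y(t)$ have the same Taylor series at $t=0$.

\begin{lemma}\label{lem:test}
If there is a DLA discretization of order five over a neighborhood of $v_0$, then $L$ passes the test.
\end{lemma}

\begin{proof}
Let $f=(\Theta\,\delta L)|_\D$, and let $\ell$ solve~\eqref{eq:five}. Scaling $v$ by $s$ multiplies $\delta L$ and $P$ by $s^2$, and multiplies each derivative by $s$. So $f$ is homogeneous of degree six. The operator $\delta$ commutes with scaling of $v$, and hence with $\Delta$. Therefore $\Phi=\Delta\ell-\ell$ satisfies $\delta\Phi|_\D=5f$.

By~\eqref{eq:spray} and~\eqref{eq:R}, both $J^*$ and $R^{(4)}$ preserve the property of annihilating $v$. Thus $f\cdot v=0$, and~\eqref{eq:two} gives $X\Phi=0$. It follows that $d\Phi(\dot\gamma(t))=d\Phi(v_0)(T\varphi_t)^{-1}$ on vectors tangent to $\D$. Consequently
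\[
5f\xi=\delta\Phi\cdot\xi=d\Phi(\xi,\dot\xi)-\frac d{dt}\bigl(d\Phi(0,\xi)\bigr)=d\Phi(v_0)\,Y(t).\qedhere
\]
\end{proof}

The test confines $(\Theta\,\delta L)\xi$ to a finite dimensional space. The next lemma alters that function at an order where this space cannot compensate.

\begin{lemma}\label{lem:perturb}
Suppose $\Omega(v_0,\xi'(0))\ne0$. There is a compactly supported function $\rho$ on $\Q$ such that, near $t=0$, $\gamma$ is a trajectory of each $L^s=e^{2s\rho}L$, and $L^s$ passes the test for at most one $s\in\RR$.
\end{lemma}

\begin{proof}
Since $\dim T_{v_0}\D=n+r$, there is a $j$ with $0\le j\le n+r$ such that the derivative $Y^{(j)}(0)$ lies in the span of the $Y^{(i)}(0)$ with $i<j$. Then
\begin{equation}\label{eq:gap}
\text{no function $\alpha Y(t)$ has the form $at^j+O(t^{j+1})$ with $a\ne0$.}
\end{equation}
By~\eqref{eq:flat}, some row $\nu$ of $\mu$ has $\nu''\xi\ne0$ at $t=0$. Choose functions $x,y$ with $x(\gamma(t))=t$ and $y(\gamma(t))=0$, such that $dy$ annihilates $\D$ along $\gamma$ and equals $\nu$ at $t=0$. Put $\rho=x^{j+2}y$ near $\gamma(0)$. Superscripts $s$ will refer to $L^s$.

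Let $e_i$ be an orthonormal frame of $\D$ for the original metric. For $v\in\D$, the Euler--Lagrange equations of $L^s$ give
\[
A^s-A=s\sum_i(d\rho\cdot e_i)\bigl(|v|^2e_i-2\langle v,e_i\rangle v\bigr).
\]
The functions $d\rho\cdot e_i$ vanish on $\gamma$. So $\gamma$ remains a trajectory, $A_v$ and the covariant derivative are unchanged along $\gamma$, and $P^s=P-sB$, where $B$ takes values in $\D$. The derivative of $d\rho\cdot e_i$ at $\gamma(t)$ in a direction $\eta$ is
\[
(j+2)t^{j+1}(dy\cdot\eta)(dx\cdot e_i)+O(t^{j+2}).
\]
Hence
\begin{equation}\label{eq:B}
\mu B=0,\qquad B=O(t^{j+1}),\qquad B\xi=O(t^{j+2}).
\end{equation}
The linearizations of $X^s$ and $X$ along $\gamma$ differ by $O(t^{j+1})$, so their linearized flows differ by $O(t^{j+2})$. Therefore
\begin{equation}\label{eq:Y}
Y^s=Y+O(t^{j+1}).
\end{equation}

Along $\gamma$, write $\eps=\delta L$ and $\eps^s=\delta L^s$. Then $\eps^s-\eps=s|v_0|^2t^{j+2}dy=\lambda\mu$, where the row $\lambda(t)$ is $O(t^{j+2})$. We compute the two parts of
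\[
(\Theta^s\eps^s-\Theta\eps)\xi=(\Theta^s-\Theta)\eps\cdot\xi+\Theta^s(\lambda\mu)\xi .
\]
For the first part, use~\eqref{eq:Theta} and~\eqref{eq:B}. We have $B'\xi=(B\xi)'-B\xi'=O(t^{j+1})$. Also $\eps B=0$, so $\eps B''=-2\eps'B'-\eps''B$. Thus the first part is $O(t^{j+1})$.

For the second part, use $\mu\xi=\mu'\xi=0$ and $\mu P^s=-\mu''$. The terms in $\lambda''''$ and $\lambda'''$ vanish, and those in $\lambda'$ and $\lambda$ are $O(t^{j+1})$. What remains is
\[
\Bigl(\frac6{240}-\frac1{360}\Bigr)\lambda''\mu''\xi=\frac1{45}\lambda''\mu''\xi .
\]
Altogether,
\begin{equation}\label{eq:change}
(\Theta^s\eps^s-\Theta\eps)\xi=sat^j+O(t^{j+1}),\qquad a=\frac{(j+2)(j+1)|v_0|^2}{45}(\nu''\xi)(0)\ne0 .
\end{equation}
Suppose $s_1$ and $s_2$ pass the test, with covectors $\alpha_1$ and $\alpha_2$. Then~\eqref{eq:Y} and~\eqref{eq:change} give $(\alpha_1-\alpha_2)Y=(s_1-s_2)at^j+O(t^{j+1})$. By~\eqref{eq:gap}, $s_1=s_2$.
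\end{proof}

\subsection{The order barrier}

\begin{theorem}\label{thm:barrier}
\leavevmode
\begin{enumerate}
\item Suppose all points of some nonempty open set have type~II. Then there are a Riemannian Lagrangian and a nonzero $v_0\in\D$ such that no DLA discretization, over any neighborhood of $v_0$, has order five.
\item Suppose $2r\ge n+2$ and $\D$ is not involutive. Then there is a nonzero $v_0\in\D$ for which this conclusion holds for all Riemannian metrics outside a set that is meagre in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) At a point of type~II there are independent $u,\xi\in\D_q$ with $\Omega(u,\xi)=0$ and $\Omega(u,\cdot)\ne0$. Indeed, if a flat plane contains no such $u$, take $\xi\ne0$ in that plane and any $u$ with $\Omega(u,\cdot)\ne0$.

We claim that $u$ and $\xi$ can be chosen smoothly on a smaller open set. We use two standard facts~\cite{BCR,vdD}: a semialgebraic surjection has a semialgebraic section, and the domain of a semialgebraic map is a finite union of embedded smooth submanifolds on each of which the map is smooth. So the linear maps $\Lambda^2\RR^r\to\RR^{n-r}$ that admit such a pair form finitely many submanifolds, on each of which the pair can be chosen smoothly. In local frames, the preimages of these submanifolds under $q\mapsto\Omega_q$ are finitely many locally closed sets covering an open set. One of them has nonempty interior, which proves the claim.

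Let $\gamma$ be an integral curve of $u$, and let $\zeta(t)\in\D$ satisfy $\Omega(\dot\gamma,\zeta)\ne0$. Then $\dot\gamma,\xi,\zeta$ are independent. Choose coordinates in which $\gamma(t)=(t,0,\dots,0)$ and, along $\gamma$, $\partial_2=\xi-t\zeta$ and $\partial_3=\zeta$. Take a metric that is Euclidean in these coordinates near $\gamma(0)$. The line $\gamma$ is then a trajectory, and $\dot\xi=\zeta$.

In these coordinates the acceleration $A(q,v)$ is orthogonal to $\D_q$ for $v\in\D_q$, so $A_v\xi$ is orthogonal to $\D$. But $\xi'=\zeta-\frac12A_v\xi$ lies in $\D$ by~\eqref{eq:flat}. Hence $\xi'=\zeta$. Lemma~\ref{lem:perturb} supplies a metric that fails the test, and Lemma~\ref{lem:test} completes the proof.

(2) Choose $v_0$ at which the rank of $\Omega(v,\cdot)$ is maximal; this rank is positive. Near $v_0$ the kernels of $\Omega(v,\cdot)$ form a smooth bundle of rank at least $r-(n-r)\ge2$. Let $\xi(v)$ be a section of it that is linearly independent of $v$. For each metric, apply the test to the trajectory $\gamma$ through $v_0$ and the flat field $\xi(\dot\gamma(t))$.

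Every Taylor coefficient in the test depends continuously on a finite jet of the metric. So, for each integer $N$, the metrics that pass with $|\alpha|\le N$ form a closed set. It suffices to show that the metrics that fail are dense.

Choose $\zeta\in\D_{\tau v_0}$ with $\Omega(v_0,\zeta)\ne0$. Changing the first derivatives of a metric at $\tau v_0$ changes its Christoffel symbols there by an arbitrary symmetric bilinear map $\Gamma$. Take $\Gamma$ with values in $\D$, with $\Gamma(v_0,v_0)=0$, and with $\Gamma(v_0,\xi)$ a small multiple of $\zeta$. Then $A$ changes by $-\Gamma(v,v)$ on $\D_{\tau v_0}$. So $\dot\xi(0)$ is unchanged, while $\xi'(0)$ changes by $\Gamma(v_0,\xi)$. Thus the metrics with $\Omega(v_0,\xi'(0))\ne0$ are dense. By Lemma~\ref{lem:perturb}, each of them is a limit of metrics that fail.
\end{proof}

By Theorem~\ref{thm:error}(3), every DLA integrator for such a system has trajectories, starting arbitrarily near $v_0$, on which the configuration error is not $o(h^4)$. This holds however the discrete constraint and the starting values are chosen.

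\begin{example}\label{ex:R4}
On $\RR^4$ with coordinates $(x,y,w,z)$, impose $\dot z=(y-xw)\dot x$ and begin with the Euclidean metric. The $x$-axis is a trajectory with $\delta L=0$, so it passes the test with $\alpha=0$. The field $\xi=\partial_w+t\partial_y$ is flat, and $\Omega(\partial_x,\xi')=\Omega(\partial_x,\partial_y)\ne0$. The linearized equations are
\[
\delta\ddot x=\delta\ddot y=\delta\ddot w=0,\qquad\delta\dot z=\delta y-t\,\delta w,
\]
from which $Y(t)=(2\partial_w+2t\partial_y-t^2\partial_z,\,0)$. So we may take $j=3$ and $\rho=x^5z$ in Lemma~\ref{lem:perturb}, and every $s\ne0$ fails. This gives the system in the Introduction. Points of type~II require $n>r\ge3$, so they do not occur in lower dimensions.
\end{example}

\begin{remark}
The systems of Theorem~\ref{thm:barrier} have no exact discrete Lagrangian even for a single time step $h_0$. Suppose that $\Lambda(q_0,q_1)=|q_1-q_0|^2/2h_0+O(|q_1-q_0|^3)$ is smooth near the diagonal. Suppose also that the $h_0$-samples of all sufficiently slow trajectories satisfy the second condition in~\eqref{eq:DLA} with discrete Lagrangian $\Lambda$. Rescaling time shows that $L_h=h_0\Lambda/h$, with the exact discrete constraint, is an exact DLA discretization. This contradicts the theorem.
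\end{remark}

\section{Classification of linear constraints}

The points of type~0 form a closed set and those of type~I form an open set. So each type is locally closed, and for every distribution the type is locally constant on an open dense subset of $\Q$.

\begin{theorem}\label{thm:class}
Suppose all points of $\Q$ have the same type. The following are equivalent:
\begin{enumerate}
\item $\D$ is involutive or has no flat planes;
\item every regular Lagrangian has a DLA discretization of infinite order over $\D\setminus0$;
\item every Riemannian Lagrangian has an exact DLA discretization near each nonzero $v\in\D$;
\item every Riemannian Lagrangian has a DLA discretization of order five near each nonzero $v\in\D$.
\end{enumerate}
If these fail, the greatest order attainable for all regular Lagrangians is exactly four.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:all} and~\ref{thm:exact}, (1) implies (2) and (3). Each of those implies (4). If (1) fails, then the type is~II, and Theorem~\ref{thm:barrier} contradicts (4). The last statement follows from Theorem~\ref{thm:four}.
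\end{proof}

\begin{remark}
Without the hypothesis of constant type, (4) does not imply (1). Let $\D=\ker(dz-zy\,dx)$ on $\RR^3$. Its curvature is $z$ times a nondegenerate form, so neither alternative in (1) holds. For Riemannian $L$, run the induction of Theorem~\ref{thm:all}(2) with $\bar\ell=0$. The plane $z=0$ is an integral manifold, so $f$ vanishes over it by the argument for Theorem~\ref{thm:all}(1). Hence $f$ is divisible by $z$, and $f=-c\,\Omega(v,\cdot)$ still has a smooth solution on $\D\setminus0$. Every order is therefore attained.
\end{remark}

\section{Concluding remarks}

The classification can be read from Equations~\eqref{eq:two}. Changing the Lagrangian on the constraint corrects the component of the defect along the velocity. Changing its derivative transverse to the constraint acts through the curvature, and reaches every remaining component exactly when there are no flat planes. At order $h^2$ the whole defect is removable regardless, because of the factorization~\eqref{eq:factor}. At order $h^4$ it need not be.

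The barrier concerns the configurations computed by~\eqref{eq:DLA}, with variations in the given distribution. It does not apply to postprocessed output, to compositions of different steps, or to discretizations with $\E_h\ne\D$. It also disappears when the one form need not be closed (Remark~\ref{rem:forces}).

Some questions remain. Our exact discrete Lagrangians in type~I are local and require a Riemannian Lagrangian; for other Lagrangians we have proved only infinite order. Theorem~\ref{thm:class} does not cover the nowhere dense set on which the type changes. Finally, Theorem~\ref{thm:barrier} does not decide the matter for a prescribed Lagrangian on a distribution of type~II, such as that of a rolling ball. For such a system, order five is equivalent to the solvability of the linear equation~\eqref{eq:five}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AMM} A. Anahory Simoes, J. C. Marrero and D. Mart\'{\i}n de Diego. Exact discrete Lagrangian mechanics for nonholonomic mechanics. arXiv:2003.11362.

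\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CHV} P. Chartier, E. Hairer and G. Vilmart. Numerical integrators based on modified differential equations. \emph{Math. Comp.} 76, 2007.

\bibitem{CM} J. Cort\'es and S. Mart\'{\i}nez. Non-holonomic integrators. \emph{Nonlinearity} 14, 2001.

\bibitem{CP2} C. Cuell and G. W. Patrick. Skew critical problems. arXiv:0704.3756.

\bibitem{CP} C. Cuell and G. W. Patrick. Geometric discrete analogues of tangent bundles and constrained Lagrangian systems. arXiv:0807.1511.

\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{FGG} J. Fern\'andez, S. Graiff Zurita and S. Grillo. Error analysis of forced discrete mechanical systems. arXiv:2103.11060.

\bibitem{GJ} L. C. Garc\'{\i}a-Naranjo and F. Jim\'enez. The geometric discretisation of the Suslov problem: a case study of consistency for nonholonomic integrators. arXiv:1605.02666.

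\bibitem{JS} F. Jim\'enez and J. Scheurle. On the discretization of nonholonomic dynamics in $\RR^n$. arXiv:1407.2116.

\bibitem{KM} B. Kruglikov and V. S. Matveev. The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta. \emph{Nonlinearity} 29, 2016.

\bibitem{MW} J. E. Marsden and M. West. Discrete mechanics and variational integrators. \emph{Acta Numerica} 10, 2001.

\bibitem{MS} D. Mart\'{\i}n de Diego and R. T. Sato Mart\'{\i}n de Almagro. High-order geometric methods for nonholonomic mechanical systems. arXiv:1810.10926.

\bibitem{MCS} E. Mart\'{\i}nez, J. F. Cari\~nena and W. Sarlet. Derivations of differential forms along the tangent bundle projection II. \emph{Differential Geom. Appl.} 3, 1993.

\bibitem{MP} R. McLachlan and M. Perlmutter. Integrators for nonholonomic mechanical systems. \emph{J. Nonlinear Sci.} 16, 2006.

\bibitem{PC} G. W. Patrick and C. Cuell. Error analysis of variational integrators of unconstrained Lagrangian systems. arXiv:0807.1516.

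\bibitem{V} M. Vermeeren. Modified equations for variational integrators. \emph{Numer. Math.} 137, 2017.

\end{thebibliography}

\end{document}
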